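\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.}}{\qquad $\Box$ \bigskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\begin{frontmatter}
\title{The Karpelevi\v c Region by Induction on Farey Mediants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Theta_n$ be the set of eigenvalues of $n\times n$ stochastic matrices.
Starting from Karpelevi\v c's theorem, Kirkland, Laffey and \v Smigoc found an
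equation for the boundary point of $\Theta_n$ with a prescribed argument. We give
a short elementary proof of their result that does not assume Karpelevi\v c's
theorem. The main step is to show that the least number of vertices of an
invariant twisted polygon is superadditive under Farey mediants. We also give a
short proof that every point of $\Theta_n$ occurs as a subdominant eigenvalue.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A square matrix is \emph{stochastic} if its rows are probability vectors.
Kolmogorov asked for a description of the set $\Theta_n$ of complex numbers that
occur as eigenvalues of $n\times n$ stochastic matrices. This set lies in the
closed unit disc and is symmetric about the real axis. Dmitriev and Dynkin
\cite{DD} recast the problem in terms of convex polygons and solved it for small
$n$, and Karpelevi\v c \cite{Ka} solved it in general. His answer, later
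condensed in \cite{Dj} and \cite{I}, uses the following notion.

\begin{definition}
Two reduced fractions $p/q<r/s$ form a \emph{Farey pair of order $n$} if they are
consecutive among the fractions in $[0,1]$ with denominator at most $n$.
\end{definition}

Complex conjugation allows us to assume that $q<s$. Put $d=\lfloor n/q\rfloor$.
Karpelevi\v c's theorem says that $e^{2\pi\ii p/q}$ and $e^{2\pi\ii r/s}$ are
joined by an arc of the boundary $\partial\Theta_n$ consisting of zeros of the
functions
\[
\phi_\alpha(t)=(t^q-\beta)^d-\alpha^dt^{qd-s},\qquad
\alpha\in[0,1],\quad\beta=1-\alpha .
\]
Several zeros may lie in the relevant sector \cite[Example 1.1]{KLS}. Kirkland,
Laffey and \v Smigoc determined the correct one.

\begin{theorem}[{\cite[Theorem 1.2]{KLS}}]\label{thm:main}
Let $(p/q,r/s)$ be a Farey pair of order $n\ge3$ with $q<s$, and let
$d=\lfloor n/q\rfloor$. Let $\theta\in[2\pi p/q,2\pi r/s]$, with $\theta\ne\pi$
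if $n=3$, and put
\begin{gather*}
A=q\theta-2\pi p,\qquad B=\frac{2\pi r-s\theta}{d},\\
F(\rho)=\rho^{s/d}\sin A+\rho^q\sin B-\sin(A+B).
\end{gather*}
Then $F$ has exactly one positive zero $\rho_\theta$, and
$\rho_\theta e^{\ii\theta}$ is the only point of $\partial\Theta_n$ with argument
$\theta$. This point is a zero of $\phi_\alpha$ for
$\alpha=\rho_\theta^{s/d}\sin A/\sin(A+B)$.
\end{theorem}

We have written the equation as in \cite{VG1}; Remark \ref{rem:dictionary}
converts it to the notation of \cite{KLS}. In the omitted cases, $n=2$ and
$(n,\theta)=(3,\pi)$, the function $F$ either vanishes identically or has no
positive zero, so that $\rho_\theta$ is undefined.

The proof in \cite{KLS} assumes Karpelevi\v c's theorem and follows the zeros of
$\phi_\alpha$ by continuation. Parts of a direct proof appear in
\cite{JP,MNP}, and Verbeken and Ginis have recently given two complete ones. The
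first \cite{VG1} follows Karpelevi\v c. It takes an extremal eigenvalue, brings
the contacts of an invariant polygon into a normal form, analyses return paths to
obtain a product identity, and finally compares different Farey orders. The
second \cite{VG2} expands a determinant over cycles on a torus, proves that the
resulting polynomials have real zeros, and solves an extremal problem for sums of
products.

Our proof replaces these steps by one induction. We allow a polygon to close up
only after a rotation and dilation $w$, and we let $N(w)$ be the least number of
vertices per period of such a polygon that is invariant in a suitable sense.
Given $z=\rho e^{\ii\theta}$, let $a$ and $b$ stand for $z^q$ and $z^{-s}$, which
turn through the angles $A$ and $dB$. Ordinary polygons correspond to the full
turn $w=a^sb^q$. If $F(\rho)>0$, a concavity estimate gives
$N(a^kb)>\min\{k,d\}$. The inequality $N(uv)\ge N(u)+N(v)$, applied along Farey
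mediants, then gives $N(a^sb^q)>n$, and so $z\notin\Theta_n$.

\begin{example}{\rm
Take $n=12$ and the pair $(2/3,7/10)$, so that $d=4$. If $F(\rho)>0$, then
$N(a^3b)\ge4$ and $N(a^4b)\ge5$. Hence $N(a^7b^2)\ge4+5$ and
$N(a^{10}b^3)\ge4+9$. A stochastic matrix with eigenvalue $z$ therefore has order
at least $13$.}
\end{example}

The new ingredients are the function $N$, the cutting argument of Lemma
\ref{lem:cut}, and the induction. The other tools have known sources. The motion
in Lemma \ref{lem:slide} is a version of Karpelevi\v c's chain of projections
\cite{Ka,VG1}, which we need only when no vertex is mapped to the ray of a
vertex. The averaging in Lemma \ref{lem:base} goes back to Dmitriev and Dynkin's
treatment of the arc at $1$, and is used for all arcs in \cite{VG1}. The matrix
in Lemma \ref{lem:real} is that of \cite{JP}, with the eigenvector given in
\cite[Section 2]{VG2}. The term ``twisted polygon'' is borrowed from work on the
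pentagram map \cite{OST}. The only facts quoted without proof on the way to
Theorem \ref{thm:main} are those of Lemma \ref{lem:farey}.

Theorem \ref{thm:main} is proved in Sections \ref{sec:farey}--\ref{sec:boundary}.
In Section \ref{sec:sub} we treat the companion result of \cite{KLS} on
subdominant eigenvalues.

\section{Farey Pairs}\label{sec:farey}

The notation of Theorem \ref{thm:main} is kept throughout. We begin with two
standard facts; see \cite[Chapter III]{HW}.

\begin{lemma}\label{lem:farey}
A Farey pair of order $n$ satisfies $qr-ps=1$ and $q+s>n$. If $k/l$ is a reduced
fraction with $l\ge2$, then its two neighbours $k'/l'$ and $k''/l''$ among the
reduced fractions with denominator at most $l$ satisfy $k=k'+k''$, $l=l'+l''$ and
$k'l''-k''l'=\pm1$.
\end{lemma}

In particular,
\begin{equation}\label{eq:angles}
sA+qdB=2\pi,\qquad rA+pdB=\theta .
\end{equation}

\begin{lemma}\label{lem:F}
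We have $0<A+B<\pi$. The function $F$ is strictly increasing on $[0,\infty)$ and
has a unique positive zero $\rho_\theta$, which is continuous in $\theta$.
Moreover $\rho_\theta\le1$, with equality exactly when $\theta$ is an endpoint of
its interval.
\end{lemma}

\begin{proof}
We have $A,B\ge0$, $s\ge3$ and $qd\ge2$. By \eqref{eq:angles},
$0<A+B\le\pi$, and equality requires $A=0$ and $qd=2$, which is the excluded case
$(n,\theta)=(3,\pi)$. The rest follows from $F(0)<0$ and
$F(1)=\sin A\,(1-\cos B)+\sin B\,(1-\cos A)$.
\end{proof}

\begin{remark}\label{rem:dictionary}{\rm
The statement in \cite{KLS} uses $\delta=\gcd(d,s)$ and integers satisfying
$d=d_1\delta$, $s=s_1\delta$, $r=r_1\delta+j_0$ and $r_1=d_1\hat r-l_0s_1$. Its
variables are $\hat\rho=\rho^{1/d_1}$ and $\hat\theta=(\theta+2\pi l_0)/d_1$.
Since $l_0s-j_0=d\hat r-r$, we have
\[
qd_1\hat\theta\equiv A,\qquad
s_1\hat\theta-\frac{2\pi j_0}{\delta d_1}\equiv-B\pmod{2\pi}.
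\]
Thus $F(\rho)$ equals
\[
\hat\rho^{s_1}\sin(qd_1\hat\theta)
-\hat\rho^{qd_1}\sin\Big(s_1\hat\theta-\frac{2\pi j_0}{\delta d_1}\Big)
-\sin\Big((qd_1-s_1)\hat\theta+\frac{2\pi j_0}{\delta d_1}\Big),
\]
which is the expression in \cite[Theorem 1.2]{KLS}. The same substitution
identifies the two formulas for $\alpha$.}
\end{remark}

\section{Invariant Polygons}\label{sec:polygons}

We first recall the link between eigenvalues and polygons \cite{DD}, and use it
to show that the proposed boundary point belongs to $\Theta_n$.

\begin{lemma}\label{lem:DD}
We have $z\in\Theta_n$ if and only if $zK\subseteq K$ for the convex hull
$K\ne\{0\}$ of some list of at most $n$ complex numbers. If such a $z$ is not
real, then $0$ is interior to $K$, and $cz\in\Theta_n$ for all $c\in[0,1]$.
\end{lemma}

\begin{proof}
An equation $Tv=zv$ with $T$ stochastic says precisely that each $zv_i$ is a
convex combination of the entries of $v$. A list of fewer than $n$ numbers can be
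lengthened by repetition. If $z$ is not real and $0\ne x\in K$, then the points
$z^jx\in K$, $j\ge0$, lie in no closed half-plane bounded by a line through $0$.
Hence $0$ is interior to $K$, and $czK\subseteq K$.
\end{proof}

\begin{lemma}\label{lem:real}
Let $z=\rho_\theta e^{\ii\theta}$, and let $\alpha$ be as in Theorem
\ref{thm:main}. Then $\alpha\in[0,1]$, $\phi_\alpha(z)=0$ and $z\in\Theta_n$.
\end{lemma}

\begin{proof}
Since $F(\rho_\theta)=0$, we have $\beta=\rho_\theta^q\sin B/\sin(A+B)$, so
$\alpha,\beta\ge0$. Put $y=\rho_\theta^{q-s/d}e^{\ii(A+B)}$. From
$\sin(A+B)e^{\ii A}=\sin B+e^{\ii(A+B)}\sin A$ and the definitions of $A$ and $B$
we get
\[
z^q=\beta+\alpha y,\qquad y^d=z^{qd-s}.
\]
Hence $\phi_\alpha(z)=0$. List the numbers $z^iy^k$ with $0\le i<q$ and
$0\le k<d$, and if $s>qd$ add $z^{-1},\ldots,z^{qd-s}$. The list has
$\max\{qd,s\}\le n$ entries, and it contains $y^d$ because $qd-s<q$.
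Multiplication by $z$ sends $z^{q-1}y^k$ to $\beta y^k+\alpha y^{k+1}$, and every
other entry to an entry. Now Lemma \ref{lem:DD} applies.
\end{proof}

For the upper bound we work on the Riemann surface of the logarithm,
$\Sf=(0,\infty)\times\R$. Its points $x=(|x|,\arg x)$ form a group in which
moduli multiply and arguments add. A sector of $\Sf$ of angle less than $\pi$ is
identified with its projection to $\C$, and all linear computations are carried
out on projections.

\begin{definition}
Let $w,\lambda\in\Sf$ with $\arg w>0$. A \emph{twisted polygon} with period $w$
and $m\ge1$ vertices is a sequence $(x_j)_{j\in\Z}$ in $\Sf$ with $x_{j+m}=wx_j$,
whose arguments $\psi_j$ satisfy $0\le\psi_{j+1}-\psi_j<\pi$. Its \emph{$j$th
side} is $[x_j,x_{j+1}]$, and its \emph{region} $R\subset\Sf$ is the union of the
triangles $0x_jx_{j+1}$. It is a \emph{$(w,\lambda)$-polygon} if
$\lambda x_j\in R$ for all $j$. A $(w,\lambda)$-polygon is \emph{minimal} if $m$
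is as small as possible.
\end{definition}

\begin{lemma}\label{lem:convex}
In a minimal $(w,\lambda)$-polygon the $\psi_j$ increase strictly, the part of
$R$ in any sector of angle less than $\pi$ is convex, and $\lambda R\subseteq R$.
\end{lemma}

\begin{proof}
If $m=1$, the polygon turns left through $\arg w$ at each vertex. Let $m\ge2$. If
two consecutive vertices have the same argument, delete one of least modulus. If
the polygon turns right at $x_j$, delete $x_j$; here
$\psi_{j+1}-\psi_{j-1}<\pi$, because both sides at $x_j$ lie on or beyond the
line $x_{j-1}x_j$. Either deletion, repeated periodically, can only enlarge $R$,
and so contradicts minimality. This proves the first two assertions. The third
follows by convexity from $\lambda x_j,\lambda x_{j+1}\in R$.
\end{proof}

The next lemma contains the only deformation in the paper. It allows us to slide
vertices until they no longer interlace strictly with their images.

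\begin{lemma}\label{lem:slide}
Suppose that minimal $(w,\lambda)$-polygons have $m$ vertices, and that
$\tau=|\arg\lambda|$ satisfies $2\tau<\arg w\le\min\{2\pi,m\pi/2\}$. Let
$\kappa\ge1$ be an integer. Then some minimal $(w,\lambda)$-polygon fails to
satisfy
\begin{equation}\label{eq:interlace}
\psi_{j+\kappa}<\psi_j+\tau<\psi_{j+\kappa+1}\quad\text{for all }j.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that all of them satisfy \eqref{eq:interlace}. Reflecting by
$x\mapsto(|x|,-\arg x)$ and reversing the numbering preserves
\eqref{eq:interlace} and the argument of the period, so we may assume that
$\arg\lambda=\tau$. Then \eqref{eq:interlace} says that $\lambda x_j$ lies in the
open sector of side $j+\kappa$. It also shows that every side subtends an angle
less than $\tau<\pi$, and that $\psi_{2\kappa}<\psi_0+2\tau<\psi_m$. Hence
$m\ge2\kappa+1$.

\emph{Step 1: preparation.} Fix a minimal polygon. The average of
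$\psi_{j+i}-\psi_j$ over a period is $(i/m)\arg w$. Thus
$\tau>(\kappa/m)\arg w$, and we can number the vertices so that
\begin{equation}\label{eq:short}
\psi_{\kappa+2}-(\psi_0+\tau)<(2/m)\arg w\le\pi .
\end{equation}
All changes of vertices below are repeated periodically. For
$2\le j\le\kappa+1$, push $x_j$ radially outwards until $\lambda x_j$ lies on
side $j+\kappa$. These sides do not move, since their endpoints are among
$x_{\kappa+2},\ldots,x_{m+1}$. As $R$ only grows, we still have a minimal
$(w,\lambda)$-polygon.

Let $f_1$ be the real linear functional equal to $1$ on $[x_0,x_1]$. For
$2\le j\le\kappa+1$, let $f_j$ be the one equal to $1$ on
$\lambda^{-1}[x_{j+\kappa},x_{j+\kappa+1}]$. Then
\[
f_j(x_j)=1,\qquad f_j(x_{j\pm1})\le1\qquad(1\le j\le\kappa+1).
\]
For $j=1$ this is convexity. For $j\ge2$ it holds because
$R\subseteq\lambda^{-1}R$, and $\lambda^{-1}R$ is given by $f_j\le1$ near $x_j$.

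Put $c_0=x_0$, and for $1\le j\le\kappa$ let $c_j$ be the point of side $j$ on
the ray of $\lambda x_{j-\kappa}$. The arguments of $c_0,\ldots,c_\kappa$
increase from $\psi_0$ to $\psi_0+\tau$. We shall slide $x_j$ along the line
$f_j=1$, setting
\[
x_j(t)=\frac{x_j+t\mu_jc_{j-1}}{f_j(x_j+t\mu_jc_{j-1})}
\qquad(1\le j\le\kappa+1,\ t\ge0),
\]
while $x_{\kappa+2},\ldots,x_m$ stay fixed.

\emph{Step 2: choice of the real numbers $\mu_j$.} In $\C\times\R=\R^3$ put
\[
X_j=(x_j,1),\quad Z_j=(\lambda x_j,1),\quad C_j=(c_j,1),\quad
P_j=(c_{j-1},f_j(c_{j-1})).
\]
Then $X_j(t)=X_j+t\mu_jP_j$ and $Z_1+t\mu_1Z_0$ are homogeneous coordinates of
$x_j(t)$ and $\lambda x_1(t)$. We want the quadratic polynomials
\begin{align*}
D_j(t)&=\det(X_j(t),X_{j+1}(t),C_j)\qquad(1\le j\le\kappa),\\
D_{\kappa+1}(t)&=\det(X_{\kappa+1}(t),X_{\kappa+2},Z_1+t\mu_1Z_0)
\end{align*}
to be nonnegative for $t\ge0$. Their constant terms are nonnegative, since $c_j$
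and $\lambda x_1$ lie in $R$.

Write $x\times y=\operatorname{Im}(\bar xy)$. For $1\le j\le\kappa$ we have
$C_j-P_{j+1}=(0,\eta_j)$ with $\eta_j=1-f_{j+1}(c_j)\ge0$, and
$C_j=\gamma_jX_j+(1-\gamma_j)X_{j+1}$ with $\gamma_j>0$. Also
$\lambda x_0=\sigma c_\kappa$ with $0<\sigma\le1$. Therefore
\begin{align*}
\det(X_j,P_{j+1},C_j)&=\eta_j\,(x_j\times c_j)\ge0,\\
\det(P_j,X_{j+1},C_j)&=-\gamma_j(1-f_j(x_{j+1}))\,(c_{j-1}\times x_j)\le0,\\
\det(P_j,P_{j+1},C_j)&=\eta_j\,(c_{j-1}\times c_j)\ge0,\\
\det(P_{\kappa+1},X_{\kappa+2},Z_0)
 &=(1-\sigma f_{\kappa+1}(c_\kappa))\,(c_\kappa\times x_{\kappa+2})\ge0,
\end{align*}
where the last line uses \eqref{eq:short}. Choose
$\mu=(\mu_1,\ldots,\mu_{\kappa+1})\ne0$ so that the linear terms of
$D_1,\ldots,D_\kappa$ vanish; these are $\kappa$ homogeneous linear conditions.
By the first two lines, they still hold when each $\mu_j$ is replaced by
$|\mu_j|$. By the last two lines, all coefficients of $t^2$ are then nonnegative.
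Finally, replacing $\mu$ by $-\mu$ if necessary makes the coefficient of $t$ in
$D_{\kappa+1}$ nonnegative, and affects no other coefficient. Thus all $D_j(t)\ge0$
for $t\ge0$.

\emph{Step 3: the motion.} Let $[0,t_0)$, with $0<t_0\le\infty$, be the largest
interval on which the denominators of the $x_j(t)$ are positive and
\eqref{eq:interlace} persists. On this interval the point
$\lambda x_{j-\kappa}(t)$ stays in the triangle $0x_j(t)x_{j+1}(t)$:
\begin{itemize}
\item for $1\le j\le\kappa$, because it is a fixed point of $[0,c_j]$ and
$D_j(t)\ge0$;
\item for $j=\kappa+1$, because $D_{\kappa+1}(t)\ge0$;
\item for $\kappa+2\le j\le m$, because the line of side $j$ is fixed, and the
point is either fixed or slides along that line.
\end{itemize}

The moving vertices stay bounded. Indeed, for $2\le j\le\kappa+1$ the point
$\lambda x_j(t)$ lies on a fixed side, unless $j=\kappa+1$ and $m=2\kappa+1$. In
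that case it lies on the fixed half-line from $x_m$ through $x_{m+1}(t)$, and by
\eqref{eq:interlace} its argument is less than $\psi_{m+1}(t)-(\arg w-2\tau)$, so
it cannot escape to infinity. Lastly, $\lambda x_1(t)$ lies in the triangle
$0x_{\kappa+1}(t)x_{\kappa+2}$.

The $x_j(t)$ are thus bounded rational functions with values on lines that miss
$0$, so they have limits in $\Sf$ as $t\to t_0$. The limiting sides subtend angles
in $[0,\tau]$, so the limit is a $(w,\lambda)$-polygon with $m$ vertices. It is
minimal, and hence satisfies \eqref{eq:interlace}. If $t_0<\infty$, the
numerators of the $x_j(t_0)$ are nonzero, so by boundedness the denominators are
still positive. This contradicts the choice of $t_0$. If $t_0=\infty$, take $j$
with $\mu_j\ne0$. The limit of $x_j(t)$ is then a real multiple of $c_{j-1}$,
whereas \eqref{eq:interlace} requires $0<\psi_j-\arg c_{j-1}<\pi$. This is again a
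contradiction.
\end{proof}

\section{Boundary of the Karpelevi\v c region}\label{sec:boundary}

Fix $\theta\in(2\pi p/q,2\pi r/s)$ and $\rho\in(0,1)$, and put
$z=\rho e^{\ii\theta}$. The elements
\[
a=(\rho^q,A),\qquad b=(\rho^{-s},dB)
\]
of $\Sf$ lie over $z^q$ and $z^{-s}$. They have positive arguments and
$|a|<1<|b|$, so they form a basis of a free abelian group $L$. By
\eqref{eq:angles},
\begin{equation}\label{eq:turn}
a^sb^q=(1,2\pi),\qquad a^rb^p=(\rho,\theta).
\end{equation}
Define an alternating form on $L$ by
$\langle a^kb^l,a^{k'}b^{l'}\rangle=lk'-kl'$. The linear relation between any
three vectors of $\Z^2$ gives
\begin{equation}\label{eq:three}
\langle w,\nu\rangle\arg u=\langle u,\nu\rangle\arg w+\langle w,u\rangle\arg\nu
\qquad(u,w,\nu\in L).
\end{equation}

\begin{definition}
A \emph{primitive period} is an element $w=a^kb^l$ with $k,l\ge0$ coprime. Choose
$\lambda\in L$ with $\langle w,\lambda\rangle=1$. We write $N(w)$ for the number
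of vertices of a minimal $(w,\lambda)$-polygon, with $N(w)=\infty$ if there is
none, and we call such a polygon \emph{minimal for $w$}.
\end{definition}

The choice of $\lambda$ is immaterial, as it is unique up to powers of $w$ and
$wR=R$. We now show that a piece cut from a minimal polygon closes up to an
invariant polygon with a shorter period.

\begin{lemma}\label{lem:cut}
Let $u,w$ be primitive periods with $\langle w,u\rangle=\pm1$ and
$\arg u<\arg w$. In a minimal polygon for $w$, every open interval of length
$\arg u$ contains at least $N(u)-1$ of the arguments $\psi_j$.
\end{lemma}

\begin{proof}
Let the interval contain $k$ of them. Put $R'=\lambda^{-1}R\supseteq R$ and
$E=R'\setminus\operatorname{int}R$. Multiplication by $u$ maps one of the curves
$\partial R,\partial R'$ onto the other. So there is a point $y$, whose argument
is the left end of the interval, such that $y,uy\in E$. Let $\Gamma$ be the
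polygonal path from $y$ to $uy$ through the $k$ vertices. Each segment of
$\Gamma$ lies in the sector of a single side of $R$, with both ends on or beyond
that side, and it lies in $R'$ by convexity. Hence $\Gamma\subseteq E$.

The paths $u^i\Gamma$, $i\in\Z$, form a twisted polygon with period $u$ and $k+1$
vertices. Given a vertex $x$ of $\Gamma$, choose $\nu\in L$ with
$\langle u,\nu\rangle=1$, and adjust it by a power of $u$ so that $\nu x$ lies in
the sector spanned by $\Gamma$. Then $|\arg\nu|\le\arg u<\arg w$, so
$\langle w,\nu\rangle\ge1$ by \eqref{eq:three}. Consequently
\[
\nu x\in\nu R'=\lambda^{\langle w,\nu\rangle-1}R\subseteq R .
\]
Since $\Gamma$ avoids the interior of $R$, the point $\nu x$ lies in the region
of the new polygon. Thus $N(u)\le k+1$.
\end{proof}

\begin{corollary}\label{cor:super}
Let $u,v$ be primitive periods with $\langle u,v\rangle=\pm1$, $\arg u<\arg v$
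and $N(u)\ge2$. If
\begin{equation}\label{eq:small}
\arg(uv)\le\frac\pi2\min\{4,\,N(u)+N(v)-1\},
\end{equation}
then $N(uv)\ge N(u)+N(v)$.
\end{corollary}

\begin{proof}
Suppose that $m=N(uv)<N(u)+N(v)$, put $\tau=\arg u$, and take any minimal polygon
for $uv$. The interval $(\psi_j,\psi_{j+m})$ contains $m-1$ arguments of
vertices. By Lemma \ref{lem:cut}, at least $N(u)-1$ of them are smaller than
$\psi_j+\tau$, and at least $N(v)-1$ are larger. This forces $m=N(u)+N(v)-1$, and
\eqref{eq:interlace} holds with $\kappa=N(u)-1$. As we may take
$\lambda=u^{\pm1}$, this contradicts Lemma \ref{lem:slide}.
\end{proof}

The function $F$ enters through the base of the induction.

\begin{lemma}\label{lem:base}
If $F(\rho)>0$, then $N(a^kb)>\min\{k,d\}$ for every $k\ge0$.
\end{lemma}

\begin{proof}
Let $k$ be the least counterexample, so that $k\ge1$. Take a minimal polygon for
$w=a^kb$, with $m\le\min\{k,d\}$ vertices and $\lambda=a$. Since
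$N(a^{k-1}b)\ge m$, Lemma \ref{lem:cut} places all of
$\psi_{j+1},\ldots,\psi_{j+m-1}$ in $(\psi_j+A,\psi_{j+m})$. Hence
$t_j=\psi_{j+1}-\psi_j-A$ is positive; for $m=1$ this is just $\arg w>A$.

It follows that $ax_j$ lies in the triangle $0x_jx_{j+1}$. The triangles with
vertices $0,x_j,ax_j$ and $0,ax_j,x_{j+1}$ lie side by side within it, and
comparing areas gives
\begin{equation}\label{eq:g}
\rho^q\frac{|x_j|}{|x_{j+1}|}\le g(t_j),\qquad\text{where}\quad
g(t)=\frac{\sin(A+t)-\rho^q\sin t}{\sin A}.
\end{equation}
Note that $g(0)=1$. Keep $t_1,\ldots,t_m$, and redefine $t_j=0$ for $m<j\le d$.
Since $x_{m+1}=wx_1$,
\[
\prod_{j=1}^dg(t_j)\ge\rho^{s-q(k-m)}\ge\rho^s,\qquad
\sum_{j=1}^dt_j=(k-m)A+dB\ge dB .
\]
The sinusoid $g$ is positive at $0$ and at $\max t_j<\pi$, so it is positive, and
hence concave, between these points. Let $\bar t\ge B$ be the mean of
$t_1,\ldots,t_d$. Concavity and the arithmetic--geometric mean inequality give
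$g(\bar t)\ge\rho^{s/d}$, and then $g(B)\ge\min\{g(0),g(\bar t)\}\ge\rho^{s/d}$.
This says that $F(\rho)\le0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:upper}
If $F(\rho)>0$, then $z\notin\Theta_n$.
\end{theorem}

\begin{proof}
If $(n,q)=(3,2)$, then $\pi<\theta<4\pi/3$ and
$F(\rho)=(1+z+\bar z)|1-z|^2\sin\theta$. So $1+z+\bar z$ is negative, and cannot
be the trace of a stochastic matrix. From now on we exclude this case.

We prove by induction on $l$ that
\begin{equation}\label{eq:claim}
N(a^kb^l)\ge l+\min\{k,dl\}
\end{equation}
for all coprime positive integers $k\le s$ and $l\le q$ with $1\le k/l\le d+1$.
For $l=1$ this is Lemma \ref{lem:base}.

Let $l\ge2$, and take $k'/l'$ and $k''/l''$ from Lemma \ref{lem:farey}. Both lie
in $[\lfloor k/l\rfloor,\lfloor k/l\rfloor+1]$. So the induction hypothesis
applies to both, and they are either both at most $d$ or both at least $d$. For
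$u=a^{k'}b^{l'}$ and $v=a^{k''}b^{l''}$ we obtain
\[
N(u),N(v)\ge2,\qquad N(u)+N(v)\ge l+\min\{k,dl\}.
\]
As $k'l''-k''l'=\pm1$, we can label the fractions so that $k'\le k''$ and
$l'\le l''$, and then $\arg u<\arg v$. It remains to check \eqref{eq:small}. We
have $\arg(uv)\le2\pi$ by \eqref{eq:turn}, which suffices if
$l+\min\{k,dl\}\ge5$. The only other case is $(k,l,d)=(3,2,1)$. There $q>n/2$,
so $q\ge3$ and $s\ge4$, and $\arg(uv)=3A+2B\le\frac34(sA+qB)=3\pi/2$, as
required. Corollary \ref{cor:super} now gives \eqref{eq:claim}.

Since $q<s\le n<(d+1)q$, we may take $(k,l)=(s,q)$, and we find that
\[
N(a^sb^q)\ge\min\{q+s,(d+1)q\}>n .
\]
On the other hand, $z$ is not real. If $z\in\Theta_n$, then by \eqref{eq:turn}
the polygon $K$ of Lemma \ref{lem:DD} lifts to an $(a^sb^q,a^rb^p)$-polygon with
at most $n$ vertices. As $\langle a^sb^q,a^rb^p\rangle=1$, this would give
$N(a^sb^q)\le n$.
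\end{proof}

The main theorem now follows.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:F} and \ref{lem:real} give the assertions about $F$ and
$\phi_\alpha$. If $\theta$ is interior to its interval, then Lemmas \ref{lem:DD}
and \ref{lem:real} and Theorem \ref{thm:upper} show that $\Theta_n$ meets the ray
of argument $\theta$ exactly in the segment $[0,\rho_\theta e^{\ii\theta}]$. The
same holds at the endpoints, where $\rho_\theta=1$; for real rays we use
$[-1,1]=\Theta_2\subseteq\Theta_n$. The intervals under consideration and their
mirror images cover all directions. By Lemma \ref{lem:F}, the length of the
segment is therefore a continuous function of the direction, except possibly at
$\pi$ when $n=3$. Hence the outer endpoint $\rho_\theta e^{\ii\theta}$ is the
only boundary point with argument $\theta$.
\end{proof}

\begin{remark}{\rm
If Karpelevi\v c's theorem is granted, as it is in \cite{KLS}, then twisted
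polygons are not needed and the upper bound takes a few lines. For interior
$\theta$, the outermost point $z=\rho e^{\ii\theta}$ has $0<\rho<1$ and satisfies
$z^q=\beta+\alpha y$, where $y^d=z^{qd-s}$ and $0<\alpha<1$. Thus $y$ has argument
$A+t$ with $0<t<\pi-A$ and $dt\equiv dB\pmod{2\pi}$. As $0<dB<2\pi$, we get
$t\ge B$. The points $1,z^q,y$ are collinear, so the computation in
\eqref{eq:g} gives $g(t)=\rho^q/|y|=\rho^{s/d}$. By concavity
$g(B)\ge\rho^{s/d}$, that is, $\rho\le\rho_\theta$. A comparison of moduli also
selects the root in \cite[Lemma 10.1]{VG2}.}
\end{remark}

\section{Subdominance}\label{sec:sub}

An eigenvalue of a stochastic matrix is \emph{subdominant} if it has largest
modulus once one copy of $1$ has been removed from the spectrum. We close with a
short proof of the second result announced in \cite{KLS}.

\begin{lemma}\label{lem:gap}
Let $\theta$ be interior to its interval, and let $\alpha$ be as in Theorem
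\ref{thm:main}. Then $\phi_\alpha$ has no zero $t\ne1$ with
$\rho_\theta<|t|\le1$.
\end{lemma}

\begin{proof}
Such a zero satisfies $(1-\beta t^{-q})^d=\alpha^dt^{-s}$, where $0<\alpha<1$. If
$|t|=1$, taking moduli gives $t^q=1$. Then $t^s=1$, and so $t=1$.

For $\sigma\ge\rho_\theta$, consider the triangle with vertices $0,1,\zeta$,
where $\operatorname{Im}\zeta<0$, $|\zeta|=\beta\sigma^{-q}$ and
$|1-\zeta|=\alpha\sigma^{-s/d}$. Let $\xi$ and $\eta$ be its angles at $0$ and
$1$, and put $\Phi=s\xi+qd\eta$. For $\sigma=\rho_\theta$ the triangle exists by
the proof of Lemma \ref{lem:real}, with $(\xi,\eta)=(A,B)$ and $\Phi=2\pi$. While
it is nondegenerate, differentiating $\zeta+(1-\zeta)=1$ with respect to
$\log\sigma$ gives
\[
\frac{-s/d+\ii\eta'}{q+\ii\xi'}=\frac{\zeta}{1-\zeta}.
\]
The right side has negative imaginary part, so $\Phi'<0$. For $\sigma<1$ we have
$|\zeta|+|1-\zeta|>1$, so the triangle can degenerate only if $\xi$ or $\eta$
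tends to $\pi$. This is impossible, since $s,qd\ge2$ and $\Phi$ decreases from
$2\pi$. Hence $0<\Phi<2\pi$ throughout $(\rho_\theta,1)$.

If $|t|=\sigma\in(\rho_\theta,1)$, then after conjugating $t$ if necessary we
have $\beta t^{-q}=\zeta$. But then
$\zeta^{-s}(1-\zeta)^{qd}=\beta^{-s}\alpha^{qd}>0$, so $\Phi\in2\pi\Z$, a
contradiction.
\end{proof}

\begin{corollary}[\cite{KLS}]
For $n\ge2$, every point of $\Theta_n$ is a subdominant eigenvalue of an
$n\times n$ stochastic matrix.
\end{corollary}

\begin{proof}
For $c\in[0,1]$, replacing $T$ by $cT+\frac{1-c}{n}J$, with $J$ the all ones
matrix, keeps one eigenvalue $1$ and multiplies the others by $c$ \cite{Brauer}.
Adding a state that moves at once to an old state adds an eigenvalue $0$. So it
suffices to treat the outermost point of each ray with a matrix of order at most
$n$. For roots of unity we use the identity or a cyclic permutation matrix, and
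this settles $n=2$.

Up to conjugation, the remaining points are $z=\rho_\theta e^{\ii\theta}$ with
$\theta$ interior. Let $T$ be the matrix of the transitions described in Lemma
\ref{lem:real}. It is irreducible, so $1$ is a simple eigenvalue. Take an
eigenvector for an eigenvalue $t\ne0$, and let $v_k$ be its entry at the state
$y^k$. Then $(t^q-\beta)v_k=\alpha v_{k+1}$ for $0\le k<d$, and
$v_d=t^{qd-s}v_0$. All entries are multiples of $v_0$, so $v_0\ne0$ and
$\phi_\alpha(t)=0$. By Lemma \ref{lem:gap}, $z$ is subdominant.
\end{proof}

\end{document}
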